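\documentclass[12pt]{article}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}{Question}
\newtheorem{problem}[question]{Problem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PG}{{\rm PG}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{On planar spaces without disjoint planes\\ and quasi-symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2005, Durante, Lo Re and Olanda showed that a non-trivial finite regular planar space of order at most $30\,000$, in which any two planes meet, is a projective space of dimension three or four. We prove this for all orders. More generally, we show that a quasi-symmetric design with intersection number $1$ and a good block either has the parameters of the points and planes of $\PG(4,q)$, or is the Witt design on $23$ points. This eliminates the family left open by Mavron, McDonough and Shrikhande in 2003. As an application we determine all perfect matroid designs of rank at least four whose hyperplanes intersect pairwise in non-empty sets of at most two sizes. The proofs use no computer.
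\end{abstract}

\section{Introduction}

All structures in this paper are finite. A \emph{linear space} is a set of \emph{points} with a family of subsets of size at least two, called \emph{lines}, such that any two points lie on exactly one line. A \emph{subspace} is a set of points containing the line through any two of its points. A \emph{planar space} is a linear space with a family of at least two subspaces, called \emph{planes}, such that each plane contains three non-collinear points, and any three non-collinear points lie in exactly one plane. It is \emph{regular} if all lines have the same size $y$ and all planes have the same size $k$. Its \emph{order} is then $n=(k-y)/(y-1)$, so that each point of a plane lies on $n+1$ lines of that plane.

Two distinct planes are disjoint, or meet in a point, or meet in a line. The projective spaces $\PG(3,q)$ and $\PG(4,q)$ are regular planar spaces without disjoint planes. It is convenient to allow $q=1$ here: by $\PG(m,1)$ we mean a set of $m+1$ points, whose subspaces of dimension $i$ are its $(i+1)$-subsets.

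In 1971, Doyen and Hubaut \cite{DH} determined the possible parameters of regular planar spaces in which no two planes meet in exactly one point. The corresponding problem for spaces in which no two planes are disjoint was studied by Durante, Lo Re and Olanda \cite{DLO}. They proved that such a space has at least as many lines as planes, that it is $\PG(4,n)$ if the two numbers are equal, and that otherwise it is $\PG(3,n)$, provided that $n\leq 30\,000$. Further characterisations of these projective spaces among planar spaces appear in \cite{NO13,NO14}. Our first theorem completes the classification.

\begin{theorem}\label{planar}
A regular planar space in which any two planes have a common point is $\PG(3,q)$ or $\PG(4,q)$, where $q$ is a prime power or $q=1$.
\end{theorem}

We deduce Theorem~\ref{planar} from a result on designs in which a geometric condition is imposed on only one block. By a \emph{$2$-$(v,k,\lambda)$ design} we mean a set of $v$ points with a family of distinct $k$-subsets, called \emph{blocks}, such that $2<k<v$ and any two points lie in exactly $\lambda\geq1$ blocks. It is \emph{quasi-symmetric}, with \emph{intersection numbers} $x<y$, if the sizes of the intersections of two distinct blocks take exactly the two values $x$ and $y$. Following McDonough and Mavron \cite{MM}, a block $B$ is \emph{good} if, whenever $C$ is a block with $|B\cap C|=y$ and $P$ is a point, some block contains both $P$ and $B\cap C$.

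There are two classical sources of examples with $x=1$. One is the design of points and planes of $\PG(4,q)$, with $y=q+1$. The other is the Witt design $\W_{23}$, that is, the unique Steiner system $S(4,7,23)$, which is a $2$-$(23,7,21)$ design with $y=3$. In these designs every block is good. Baartmans and Sane \cite{BS} used good blocks to characterise the projective examples among the quasi-symmetric designs with the same parameters.

Mavron, McDonough and Shrikhande \cite{MMS} made no assumption on the parameters other than $x=1$. They proved that such a design with a good block (a) has the parameters of the points and planes of $\PG(4,q)$, or (b) is $\W_{23}$, or (c) has
\[
k=1+\alpha(y-1),\qquad v=1+\big((\alpha-1)\lambda+1\big)(y-1),\qquad \alpha>y\geq5,
\]
and induces a $2$-$(k,y,1)$ design on the good block. They excluded type (c) for large ranges of the parameters, but left its existence undecided. We show that it does not occur.

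\begin{theorem}\label{good}
Let $\D$ be a quasi-symmetric $2$-$(v,k,\lambda)$ design with intersection numbers $1$ and $y=q+1$, and suppose that $\D$ has a good block. Then either $\D=\W_{23}$, or
\[
v=q^4+q^3+q^2+q+1\quad\text{and}\quad k=\lambda=q^2+q+1.
\]
\end{theorem}

Regular planar spaces have a natural analogue in every rank. A \emph{perfect matroid design} is a matroid in which flats of equal rank have equal size \cite{MYE}. We always take the matroid to be simple, so that the perfect matroid designs of rank $4$ are the regular planar spaces. Projective spaces, affine spaces and Steiner systems are examples, and so are their \emph{truncations} to rank $\rho$, obtained by discarding the proper flats of rank at least $\rho$. The block intersection numbers of Steiner systems were studied by Gross \cite{Gross}. For arbitrary perfect matroid designs we obtain the following.

\begin{theorem}\label{matroid}
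Let $M$ be a perfect matroid design of rank $\rho\geq4$. Suppose that the intersections of two distinct hyperplanes are non-empty and have at most two sizes. Then one of the following holds, where $q$ is a prime power or $q=1$:
\begin{enumerate}[(i)]
\item $M=\PG(\rho-1,q)$;
\item $M$ is the truncation of $\PG(\rho,q)$ to rank $\rho$;
\item $\rho=5$ and the hyperplanes of $M$ are the blocks of $\W_{23}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) All the matroids listed in Theorem~\ref{matroid} satisfy its hypotheses.

(b) The reduction of Theorem~\ref{good} to type (c) is due to \cite{MMS}. We include a proof of the reduction that we need (Lemma~\ref{traces} and Proposition~\ref{witt}) to keep the paper self-contained. The main new step is Proposition~\ref{equation}, which solves the resulting Diophantine equation in three unknowns. Its proof is in the spirit of Runge's method: we construct two integers from the parameters, and show that on each part of the range one of them is bounded.
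\end{remark}

Our results do not cover spaces with disjoint planes. By \cite{DH}, if no two planes of a regular planar space meet in exactly one point, then its order is $y-1$, $y$, $y^2$ or $y^3+y$. The first two values are those of projective and affine spaces. For the other two, the following problem from \cite{DH} is, as far as we know, still open.

\begin{problem}
Decide whether there is a regular planar space with line size $y\geq3$ and order $y^2$ or $y^3+y$, in which no two planes meet in exactly one point.
\end{problem}

Theorem~\ref{good} determines only the parameters in the projective case, so we also ask:

\begin{question}
In Theorem~\ref{good}, must $q$ be a prime power if $q>1$?
\end{question}

In Section~\ref{prelim} we recall some standard results and derive the numerical conditions imposed by a good block. In Section~\ref{feasible} we find all parameters satisfying these conditions. Theorems~\ref{planar} and~\ref{good} are proved in Section~\ref{proofs}, and Theorem~\ref{matroid} in Section~\ref{higher}.

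\section{Preliminary results on designs and good blocks}\label{prelim}

We write $b$ for the number of blocks of a design, and $r$ for the number of blocks through a point.

\begin{lemma}\label{basic}
Let $\D$ be a $2$-$(v,k,\lambda)$ design. Then the following hold:
\begin{enumerate}[(i)]
\item $r(k-1)=\lambda(v-1)$ and $bk=vr$;
\item all intersections of two distinct blocks have the same size if and only if $r=k$, and this size is then $\lambda$;
\item if $\D$ is quasi-symmetric with intersection numbers $x$ and $y$, then each block meets some block in $x$ points and some block in $y$ points;
\item if $\D$ is quasi-symmetric and $(v,k,\lambda)=(23,7,21)$, then $\D=\W_{23}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Chapter 1]{CvL}. In (iii), let $N$ be the number of blocks meeting a given block in $y$ points. Then $k(r-1)=x(b-1)+(y-x)N$, so $N$ does not depend on the block. As both intersection numbers occur, $0<N<b-1$.

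In (iv) we have $b=253=\binom{23}{2}$. A quasi-symmetric design with $\binom v2$ blocks is a $4$-design (see \cite{Cam} for a short proof). Here each $4$-subset lies in $253\binom74/\binom{23}4=1$ block, and the Steiner system $S(4,7,23)$ is unique \cite{Witt}.
\end{proof}

We use the theorem of Veblen and Young in the following form, see \cite[Section 1.4]{Dem}.

\begin{lemma}\label{VY}
Suppose that a linear space has lines of size $q+1\geq3$ and more than $q^2+q+1$ points, and that any three non-collinear points lie in a subspace which is a projective plane. Then $q$ is a prime power, and the points and lines are those of $\PG(m,q)$ for some $m\geq3$.
\end{lemma}

Let $B$ be a good block of a quasi-symmetric design with intersection numbers $1$ and $y$. A \emph{trace} is a $y$-set of the form $B\cap C$, where $C$ is a block. Each trace gives a partition of the points outside $B$. The next lemma comes from counting how the other blocks meet the parts of these partitions.

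\begin{lemma}\label{traces}
Let $\D$ be a quasi-symmetric $2$-$(v,k,\lambda)$ design with intersection numbers $1$ and $y=q+1$, and let $B$ be a good block. Then any two points of $B$ lie in a constant number $\nu\geq1$ of traces. Moreover there are positive integers $n$ and $c$ such that, with $\alpha=n+1$, the following hold:
\begin{enumerate}[(i)]
\item $k=1+q\alpha=y+qn$, \ $v=k+q^2nc$ \ and \ $\lambda=1+\nu qc$;
\item $c\leq\alpha$;
\item $y(1+\nu qc)(\alpha^2-nc)=\nu\alpha^2k$;
\item if $\nu=1$, then $n\geq q$;
\item if $\nu\geq2$, then $n=ce$ for some integer $e$ with $1\leq e\leq q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Traces exist by Lemma~\ref{basic}(iii). Two distinct blocks containing a trace $Y$ meet exactly in $Y$. Since $B$ is good, the blocks other than $B$ containing $Y$ therefore partition the points outside $B$ into
\[
\mu=\frac{v-k}{k-y}
\]
parts of size $k-y$. Any block other than $B$ through two points of $B$ meets $B$ in a trace. Hence the two points lie in $\nu=(\lambda-1)/\mu$ traces, a number which does not depend on the points. It follows that each point of $B$ lies in $\nu(k-1)/q$ traces, and that the total number of traces is
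\[
L=\frac{\nu k(k-1)}{yq}.
\]
As $k>y$, each point of $B$ lies in some trace, and outside some trace.

By Lemma~\ref{basic}(iii) there is a block $C$ meeting $B$ in a single point $P$. Consider the $k-1$ points of $C\setminus B$ and the partition given by a trace $Y$. If $P\in Y$, then each part contains $0$ or $q$ of these points. Thus $k-1=q\alpha$ for an integer $\alpha$, and $n=\alpha-1$ is positive since $k>y$. If $P\notin Y$, then each part contains $1$ or $q+1$ of these points. Thus $\mu\leq k-1$ and $\mu\equiv k-1\equiv0\pmod q$. Writing $\mu=qc$, we obtain (i) and (ii).

Now let $Q$ be a point outside $B$. Exactly $L$ of the $r$ blocks through $Q$ meet $B$ in $y$ points, one for each trace, and the others meet $B$ in one point. Counting the pairs consisting of a point of $B$ and a block through this point and $Q$, we get
\[
k\lambda=r+qL.
\]
By (i) and Lemma~\ref{basic}(i) we have $\alpha r=\lambda(\alpha+qnc)$, while $\alpha k=\alpha+q\alpha^2$. Hence $\lambda(\alpha^2-nc)=\alpha L$. Since $L=\nu k\alpha/y$, this proves (iii).

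Suppose that $\nu=1$. A point of $B$ outside a trace $Y$ lies in exactly $\alpha$ traces, and it is joined to the points of $Y$ by $y$ distinct traces. Thus $\alpha\geq y$, proving (iv).

Finally suppose that $\nu\geq2$. Then there are traces $Y,Y'$ with $j=|Y\cap Y'|$ satisfying $2\leq j\leq q$. Let $C'\neq B$ be a block containing $Y'$. It meets each block other than $B$ containing $Y$ in at least two points, and hence in $y$ points, of which $e=y-j$ lie outside $B$. Therefore $qn=k-y=\mu e=qce$, proving (v).
\end{proof}

\section{Numerically feasible parameters}\label{feasible}

In this section we solve the equation in Lemma~\ref{traces}(iii). We begin with $\nu=1$, which is the case containing the planar spaces and the designs of type (c).

\begin{proposition}\label{equation}
Let $q,n,c$ be positive integers, and put $y=q+1$ and $\alpha=n+1$. Suppose that $n\geq q$, that $c\leq\alpha$, and that
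\begin{equation}\label{main}
y(1+qc)(\alpha^2-nc)=\alpha^2(1+q\alpha).
\end{equation}
Then $n=q$, and $c=1$ or $c=q+1$.
\end{proposition}

\begin{proof}
Suppose first that $n=q$, and put $\lambda=1+qc$. Then \eqref{main} reads
\[
\lambda(y^2+1-\lambda)=y(y^2+1-y).
\]
So $\lambda=y$ or $\lambda=y^2+1-y$, that is, $c=1$ or $c=q+1$. Also, if $c=\alpha$ then $\alpha^2-nc=\alpha$, and \eqref{main} gives $\alpha=y$, that is, $n=q$. It therefore suffices to obtain a contradiction under the assumption
\[
n\geq y\quad\text{and}\quad c\leq n.
\]

Collecting the multiples of $\alpha^2$ in \eqref{main}, we have
\begin{equation}\label{eq1}
\alpha^2q(yc-n)=ync(1+qc).
\end{equation}
Since $\alpha\equiv1\pmod n$, it follows that $n$ divides $yqc$. Thus
\[
h=\frac{q(yc-n)}{n}
\]
is an integer. It is positive by \eqref{eq1}, and it satisfies $yqc=n(h+q)$. Multiplying \eqref{eq1} by $q/n$ gives
\begin{equation}\label{eq2}
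\alpha^2hq=n(h+q)(1+qc).
\end{equation}
Hence $n$ divides $hq$. As $n>q$, we deduce that
\begin{equation}\label{eq3}
n\leq hq\quad\text{and}\quad h\geq2.
\end{equation}
Next we multiply \eqref{eq2} by $y$, and substitute $y(1+qc)=y+n(h+q)$ and $\alpha^2=n^2+2n+1$. This yields
\begin{equation}\label{eq4}
n^2\Delta=y\big(n(2hq-h-q)+hq\big),\qquad\text{where }\Delta=(h+q)^2-yhq.
\end{equation}
The right-hand side is positive, so $\Delta>0$. The first of our two auxiliary integers is
\[
h'=q^2-q-h.
\]
It satisfies $\Delta=q^2-hh'$, and we divide the argument according to its value.

\medskip\noindent
\fbox{The case $h'\geq2$}\quad
Here $h$ and $h'$ are both at least $2$ and have sum $q^2-q$. So $q\geq3$ and $hh'\geq2(q^2-q-2)$, whence
\[
0<\Delta\leq4+2q-q^2.
\]
This forces $q=3$ and $\Delta=1$, so that $h=2$ or $h=4$. Then \eqref{eq4} becomes $n(n-28)=24$ or $n(n-68)=48$ respectively. Neither equation has a positive integer solution.

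\medskip\noindent
\fbox{The case $h'=1$}\quad
Here $h=q^2-q-1$ and $\Delta=y$, and $q\geq3$ since $h\geq2$. By \eqref{eq4},
\[
n^2=n(2hq-h-q)+hq.
\]
Thus $n>2hq-h-q\geq hq$, contradicting \eqref{eq3}.

\medskip\noindent
\fbox{The case $h'\leq0$}\quad
Put $d=n-c\geq0$ and $s=n-qd$. From $yqc=n(h+q)$ we get
\[
yqd=n(q^2-h)=n(q+h')\quad\text{and}\quad ys=n(1-h').
\]
Hence $yd\leq n\leq ys$. In particular $s\geq1$, and
\begin{equation}\label{eq5}
d\leq s,\qquad c\geq qd,\qquad \frac1s\leq\frac yn\leq1.
\end{equation}
The second auxiliary integer is
\[
T=q(d+2)-\alpha=2q-1-s.
\]
Dividing \eqref{eq1} by $qnc$ gives
\[
\frac{y\alpha^2}{n}-\frac{\alpha^2}{c}=yc+1+\frac1q.
\]
Since $\alpha=n+1=c+d+1$, we have
\[
\frac{\alpha^2}{n}=n+2+\frac1n\quad\text{and}\quad\frac{\alpha^2}{c}=c+2(d+1)+\frac{(d+1)^2}{c}.
\]
Substituting these and using $y(d+2)-c-2(d+1)-1=T$, we obtain
\begin{equation}\label{eq6}
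T=\frac{(d+1)^2}{c}+\frac1q-\frac yn.
\end{equation}
As $y/n\leq1$, this shows that $T>-1$. There remain three possibilities.

\begin{enumerate}[(i)]
\item $T=0$. Then $\alpha=q(d+2)$, so $n\equiv-1\pmod q$. Reducing \eqref{eq1} modulo $q$ shows that $q$ divides $nc$, and hence $c$. Thus $q$ divides $\alpha-c=d+1$, so $q\leq d+1$ and
\[
c=(q-1)(d+1)+q\leq(d+1)^2.
\]
Now \eqref{eq6} gives $T\geq1/q$, a contradiction.

\item $T=1$. Put $m=d+2$. Then $n=qm-2$ and $c=(q-1)m$, so $q\geq2$. Multiplying \eqref{eq6} by $q-1$ and rearranging, we find that
\[
\frac{q^2-1}{n}=\frac{(m-1)^2}{m}-\frac{(q-1)^2}{q}=(m-q)\Big(1-\frac1{mq}\Big).
\]
Hence $m\geq q+1$, and so $n\geq(q-1)(q+2)$. It follows that
\[
1-\frac1{q+2}\geq\frac{q^2-1}{n}\geq1-\frac1{q(q+1)}.
\]
This is impossible, since $q(q+1)>q+2$ for $q\geq2$.

\item $T\geq2$. Then $1\leq s\leq2q-3$, so $q\geq2$. Also $d\geq1$, since for $d=0$ we have $c=n$ and \eqref{eq6} gives $T=1/q-q/n<1$. The function $(t+1)^2/t$ increases for $t\geq1$, so by \eqref{eq5},
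\[
\frac{(d+1)^2}{c}\leq\frac{(d+1)^2}{qd}\leq\frac{(s+1)^2}{qs}=\frac{s+2}{q}+\frac1{qs}\leq2-\frac1q+\frac1{qs}.
\]
By \eqref{eq5} and \eqref{eq6} we conclude that $T\leq2+1/(qs)-1/s<2$, a contradiction.
\end{enumerate}
This completes the proof.
\end{proof}

We now treat $\nu\geq2$. The conclusion in this case is contained in \cite{MMS}.

\begin{proposition}\label{witt}
Let $\D$ and $\nu$ be as in Lemma~$\ref{traces}$, and suppose that $\nu\geq2$. Then $y=3$ and $\D=\W_{23}$.
\end{proposition}

\begin{proof}
Write $n=ce$ as in Lemma~\ref{traces}(v), and put $j=y-e$. Thus $e\geq1$, $j\geq2$ and $q\geq2$. Lemma~\ref{traces}(iii) says that
\begin{equation}\label{eqF}
\nu F=y(\alpha^2-nc),
\end{equation}
where
\[
F=\alpha^2k-yqc(\alpha^2-nc)=yqc^3e-\alpha^2(qcj-y).
\]
Since $c\leq\alpha$, the right-hand side of \eqref{eqF} is positive, and $F$ is a positive divisor of it.

\medskip\noindent
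\fbox{The case $e\geq2$}\quad
Here $q\geq3$ and $qcj>y$. From $F>0$ and $\alpha^2>ce(ce+2)$ we get $yqc^2>(ce+2)(qcj-y)$, that is,
\begin{equation}\label{eqe}
y(ce+2)>qc\big(c(ej-y)+2j\big).
\end{equation}
Note that $e\leq q-1$, and that $ej-y=(e-1)(j-1)-1\geq q-3\geq0$. If $c\geq2$, then \eqref{eqe} gives
\[
y\big(c(q-1)+2\big)>2qc(q-1).
\]
This means $c(q-1)^2<2(q+1)$, which is false for $q\geq3$. So $c=1$, and \eqref{eqe} becomes
\[
(q+1)(e+2)>q\big(e(j-1)+j\big).
\]
For $j\geq3$ this would give $e+2>q(e+1)$, so $j=2$. Then $e=q-1$, $\alpha=q$ and $F=q(q-1)$. But the right-hand side of \eqref{eqF} is $(q+1)(q^2-q+1)$, which is coprime to $q$, a contradiction.

\medskip\noindent
\fbox{The case $e=1$}\quad
Here $n=c$ and $j=q$. Thus $F$ divides $y(2c+1)$, and
\[
F=c^2\big(q(c-2q+1)+1\big)-(q^2-2q-2)c+y.
\]
If $c\geq2q$, then $F\geq c(yc-q^2+2q+2)+y>y(2c+1)$, which is impossible.

If $c=2q-1$, then $F=(2q-1)(1+4q-q^2)+y$, which is negative for $q\geq5$. For $q=2,3,4$, the pair $\big(F,\,y(2c+1)\big)$ is $(18,21)$, $(24,44)$, $(12,75)$ respectively, and the divisibility fails.

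Hence $c\leq2q-2$. Suppose that $q\geq3$. The first term in the formula for $F$ is at most $-4(q-1)$ if $c\geq2$, and equals $-(2q^2-2q-1)$ if $c=1$. In both cases it is less than $-y$. As $q^2-2q-2>0$, we get $F<0$, a contradiction.

So $q=2$ and $c\leq2$. For $c=1$ we have $F=2$, which does not divide $9$. For $c=2$ we have $F=3$ and $\nu=5$, so $(v,k,\lambda)=(23,7,21)$ by Lemma~\ref{traces}(i). The result follows from Lemma~\ref{basic}(iv).
\end{proof}

\section{Proofs of Theorems~\ref{planar} and~\ref{good}}\label{proofs}

\begin{proof}[Proof of Theorem~$\ref{good}$]
We use the notation of Lemma~\ref{traces}. If $\nu\geq2$, then $\D=\W_{23}$ by Proposition~\ref{witt}. So let $\nu=1$. By Lemma~\ref{traces}(i)--(iv), the hypotheses of Proposition~\ref{equation} hold. Hence $n=q$, so that $k=q^2+q+1$, and $c=1$ or $c=q+1$.

If $c=1$, then $\lambda=q+1$ and $v=q^3+q^2+q+1$. This gives $r=k$, so by Lemma~\ref{basic}(ii) there is only one intersection number, a contradiction. Thus $c=q+1$, and Lemma~\ref{traces}(i) gives $\lambda=q^2+q+1$ and $v=q^4+q^3+q^2+q+1$.
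\end{proof}

\begin{proof}[Proof of Theorem~$\ref{planar}$]
Let the space have $v$ points, lines of size $y=q+1$, and planes of size $k$. The planes containing a line partition the points outside that line. Hence the points and planes form a $2$-$(v,k,\lambda)$ design $\D$ with
\begin{equation}\label{eqv}
v=y+\lambda(k-y).
\end{equation}
By hypothesis, two distinct planes meet in a point or in a line, and the second possibility does occur.

Suppose that any two planes meet in a line. By Lemma~\ref{basic}(i) and (ii), $\lambda=y$ and $k(k-1)=y(v-1)$. Together with \eqref{eqv}, this gives
\[
(k-y)(k-y^2+y-1)=0.
\]
As $k>y$, we have $k=q^2+q+1$ and $v=q^3+q^2+q+1$.

Otherwise $\D$ is quasi-symmetric with intersection numbers $1$ and $y$, and every block is good. The parameters of $\W_{23}$ do not satisfy \eqref{eqv}. So, by Theorem~\ref{good}, $k=q^2+q+1$ and $v=q^4+q^3+q^2+q+1$.

If $q=1$, then the lines and planes are all the $2$-subsets and $3$-subsets of a set of size $4$ or $5$, as required. If $q\geq2$, then each plane is a $2$-$(q^2+q+1,q+1,1)$ design, that is, a projective plane. By Lemma~\ref{VY} and the value of $v$, the points and lines are those of $\PG(3,q)$ or $\PG(4,q)$. The planes are subspaces of size $q^2+q+1$, and there is one through any three non-collinear points, so they are exactly the planes of this projective space.
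\end{proof}

\section{Classification in higher rank}\label{higher}

Let $M$ be a perfect matroid design of rank $\rho$, and let $f_i$ be the size of its flats of rank $i$. We recall two elementary facts. First, if $X$ is a flat of rank $t$, then the flats of rank $t+1$ containing $X$ partition the points outside $X$. It follows that the flats containing $X$ form the lattice of flats of a perfect matroid design $M_X$ of rank $\rho-t$, whose flats of rank $i$ have size
\[
\frac{f_{t+i}-f_t}{f_{t+1}-f_t}.
\]
Secondly, counting ordered bases shows that the number of flats of rank $i$ lying between two given incident flats of ranks $t\leq i$ and $u\geq i$ is
\[
\prod_{l=t}^{i-1}\frac{f_u-f_l}{f_i-f_l}.
\]
In particular this number is determined by the sizes of the flats.

\begin{proposition}\label{corank}
Let $M$ be a perfect matroid design of rank $\rho\geq4$ in which any two hyperplanes meet in a flat of rank at least $\rho-3$. Then $M$ is as in part {\rm(i)} or {\rm(ii)} of Theorem~$\ref{matroid}$.
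\end{proposition}

\begin{proof}
For $\rho=4$ this is Theorem~\ref{planar}, so let $\rho\geq5$ and use induction. For a point $P$, the matroid $M_P$ has rank $\rho-1$ and satisfies the hypothesis. So there is a matroid $N$ of rank $\rho$, as in Theorem~\ref{matroid}(i) or (ii) for some $q$, such that the flats of $M_P$ have the same sizes $g_0,\dots,g_{\rho-1}$ as those of $N_{P'}$, for a point $P'$ of $N$. Put $z=f_2-1$, so that
\[
f_i=1+zg_{i-1}\qquad(1\leq i\leq\rho).
\]
We claim that $z=q$.

Fix a hyperplane $H$ and a point $Q\notin H$. For $i\in\{\rho-3,\rho-2\}$, let $m_i$ be the number of flats of rank $i$ in $H$ through a given point of $H$. Then $H$ contains $m_if_{\rho-1}/f_i$ flats of rank $i$. We sort the $r$ hyperplanes through $Q$ by their intersections with $H$. Each flat of rank $\rho-2$ in $H$ arises exactly once. Each flat $X$ of rank $\rho-3$ in $H$ arises exactly
\[
w=\frac{f_\rho-f_{\rho-2}}{f_{\rho-1}-f_{\rho-2}}-\frac{f_{\rho-1}-f_{\rho-3}}{f_{\rho-2}-f_{\rho-3}}\geq0
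\]
times. Indeed, the first term counts the hyperplanes containing $X$ and $Q$, and the second counts those among them which meet $H$ in a flat of rank $\rho-2$. By hypothesis there are no other intersections, so
\begin{equation}\label{eqz}
r=m_{\rho-2}\,\frac{1+zg_{\rho-2}}{1+zg_{\rho-3}}+w\,m_{\rho-3}\,\frac{1+zg_{\rho-2}}{1+zg_{\rho-4}}.
\end{equation}
The numbers $r$, $w$, $m_{\rho-2}$ and $m_{\rho-3}$ depend only on the $g_i$. With the $g_i$ fixed, the right-hand side of \eqref{eqz} is a strictly increasing function of $z>0$. The same count in $N$ shows that \eqref{eqz} holds with $q$ in place of $z$. This proves the claim.

Thus the flats of $M$ and $N$ have the same sizes. If $q=1$, then $f_i=i$ for $i<\rho$, and so $M\cong N$. If $q\geq2$, then the flats of rank $3$ are projective planes, and by Lemma~\ref{VY} the points and lines of $M$ are those of $\PG(\rho-1,q)$ or $\PG(\rho,q)$. A flat of rank $i<\rho$ is a subspace, and its size shows that it has dimension $i-1$. Conversely, a subspace of dimension $i-1$ is spanned by $i$ points. So it lies in a flat of rank at most $i$, and equals that flat by comparison of sizes. Hence again $M\cong N$.
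\end{proof}

\begin{proof}[Proof of Theorem~$\ref{matroid}$]
Each flat of rank $\rho-2$ is the intersection of two hyperplanes. By Proposition~\ref{corank}, we may therefore assume that the intersections of two distinct hyperplanes have exactly two ranks, namely $\rho-2$ and $j$, where $1\leq j\leq\rho-4$.

Choose a flat $X$ of rank $j-1$ inside an intersection of rank $j$. Then $M_X$ has rank $\rho'=\rho-j+1\geq5$. Its points and hyperplanes form a quasi-symmetric design with intersection numbers $1$ and $y$, where $y$ is the size of its flats of rank $\rho'-2$, and every block is good. The traces on a hyperplane are all the flats of rank $\rho'-2$ contained in it. Since $\rho'-2\geq3$, any two points of the hyperplane lie in at least two traces. By Proposition~\ref{witt}, the design is $\W_{23}$ and $y=3$. Hence $\rho'=5$, and the non-empty flats of $M_X$ have sizes $1,2,3,7,23$. If $j=1$, then $M_X=M$ and part (iii) holds.

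Suppose that $j\geq2$, and let $X'\subset X$ be a flat of rank $j-2$. Then $M_{X'}$ has rank $6$, and for some positive integer $z$ its non-empty flats have sizes
\[
1,\quad1+z,\quad1+2z,\quad1+3z,\quad1+7z,\quad1+23z.
\]
Two distinct hyperplanes of $M_{X'}$ meet in $1+z$ or $1+3z$ points. From the parameters of $\W_{23}$, each point lies in $253$ hyperplanes and any two points lie in $77$ hyperplanes. Also each point of a hyperplane $H$ lies in $\binom73=35$ flats of rank $4$ contained in $H$. So $H$ contains $35(1+7z)/(1+3z)$ such flats, and each lies in exactly one hyperplane through a given point $Q\notin H$. Counting the pairs consisting of a point of $H$ and a hyperplane through this point and $Q$, we obtain
\[
77(1+7z)=253(1+z)+2z\cdot\frac{35(1+7z)}{1+3z}.
\]
This simplifies to $46z^2-39z-22=0$. The left-hand side is negative for $z=1$ and positive for $z\geq2$, and this contradiction completes the proof.
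\end{proof}

\end{document}
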